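\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Cp}{\operatorname{cap}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Truncation and spectral synthesis\\ in the parabolic energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the space $\W$ of functions in $L^2(0,T;V)$ with time derivative in $L^2(0,T;V')$, where $V$ is $H^1_0(D)$ or any regular Dirichlet space. This space is not stable under truncation. We show that the usual truncations nevertheless have substitutes in $\W$ with controlled norm. We deduce that $\W$ admits spectral synthesis: a function vanishing quasi-everywhere, for the parabolic capacity, on an arbitrary set is a limit of functions vanishing near that set. We also show that sets defined by pointwise bounds are polyhedric in $\W$, and we construct cut-off functions for the $p$-parabolic capacity whose time derivatives have no $L^1$ part.
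\end{abstract}

\section{Introduction}

The aim of this paper is to prove, by means of a monotone difference scheme, the spectral synthesis theorem for the energy space of second order parabolic equations.

Let $D\subset\R^d$ be open, $V=H^1_0(D)$, $Q=[0,T]\times D$ and
\begin{equation}\label{eq:W}
\W=\{u\in L^2(0,T;V):\ u'\in L^2(0,T;V')\}.
\end{equation}
Pierre \cite{Pierre} proved that the capacity associated with the heat operator can be defined through the norm of $\W$. Every $u\in\W$ has a version $\tilde u$ which is quasi-continuous for this capacity, so it makes sense to say that $u$ vanishes quasi-everywhere (q.e.) on a set. The problem of spectral synthesis is to decide whether
\begin{equation}\label{eq:syn}
\overline{C_c^\infty(\Omega)}^{\,\W}=\{u\in\W:\ \tilde u=0\text{ q.e. on }Q\setminus\Omega\}
\end{equation}
for every open $\Omega\subset(0,T)\times D$. In other words, one asks whether the two natural meanings of a zero boundary condition on a noncylindrical domain agree. In dual form, the question is whether each element of $\W'$ supported by a closed set is a limit of measures carried by the same set.

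In the elliptic theory the answer is classical. It is due to Beurling and Deny \cite{BD} for Dirichlet spaces and to Havin and Bagby for $W^{1,p}$. The proofs rest on replacing $u$ by $u-T_\varepsilon(u)$, where
\[
T_c(a)=\max\{-c,\min\{a,c\}\},\qquad a\in\R,\ c\ge0.
\]
For spaces of higher order, where truncation is not available, the theorem was proved by other methods by Hedberg \cite{Hedberg}, Hedberg and Wolff, and Netrusov. An account of these results, none of which covers $\W$, is given in \cite[Chapters 9, 10]{AH}.

The difficulty with $\W$ is that it is not a lattice. By an example of Tartar reported in \cite{Pierre} (see also \cite{DW}), $u\in\W$ does not imply $u^+\in\W$. Smoothing the truncation does not remove the problem: if $u'=\dv\xi$, then formally
\[
\partial_t\Phi(u)=\dv(\Phi'(u)\xi)-\Phi''(u)\nabla u\cdot\xi,
\]
and the last term is merely integrable. The customary remedy is to work in the larger space of functions with time derivative in $L^2(0,T;V')+L^1(Q)$ (see, e.g., \cite{AS,DPP,MS}). This gives approximation in a weaker norm, suited to bounded solutions, but it does not give (\ref{eq:syn}). As far as we know, (\ref{eq:syn}) for general $\Omega$ has remained open in every dimension.

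A second question meets the same obstruction. Mignot \cite{Mignot} proved that sets defined by pointwise bounds are polyhedric in Dirichlet spaces. This is the basis of the sensitivity analysis of elliptic obstacle problems. His theorem and its extensions in \cite{GW} use lattice operations, and in dual spaces the conclusion may be false \cite{CW}. We are not aware of an earlier answer for $\W$.

We answer both questions in the affirmative, for any regular symmetric Dirichlet space $V$. The main step is made in Section \ref{sec:trunc}. We show there that for $u,\theta\in\W$ with $\theta\ge0$ there is $v\in\W$ which lies between $0$ and $u-T_\theta(u)$ and satisfies
\begin{equation}\label{eq:main}
\|v\|_\W\le CM,\qquad \|u-v\|_{L^2(Q)}\le CM^{2/3}\|\theta\|_\W^{1/3},
\end{equation}
where $M=\|u\|_\W+\|\theta\|_\W$ and $C$ is an absolute constant.

Formally, the construction is as follows. Let $A:V\to V'$ be the Riesz isomorphism. We truncate $u$ at a level which is itself an unknown, by solving
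\begin{equation}\label{eq:HJ}
AU=T_{\theta+|U'|}(u),
\end{equation}
and we put $v=u-AU$. Differentiating (\ref{eq:HJ}) in time and testing with $\mu=U'$ gives
\[
\int_0^T\|\mu\|_V^2\,dt=\int_0^T\big(\langle u',g_1\rangle+\langle\theta',g_2\rangle\big)\,dt .
\]
Without the term $|U'|$ in (\ref{eq:HJ}) we would have $g_1=\mu\mathbf 1_{\{|u|<\theta\}}$, which in general is not in $V$. With this term, $g_1,g_2$ are Lipschitz functions of $(u,\theta,\mu)$, and the first estimate in (\ref{eq:main}) follows. The second one comes from a comparison principle for (\ref{eq:HJ}). In Section \ref{sec:scheme} we make this rigorous by discretizing time. Two tools are borrowed from numerical analysis: Godunov's flux with its entropy inequality, in the form given by Osher \cite{Osher}, and the observation of Crandall and Tartar \cite{CT} that monotone maps commuting with the addition of constants are nonexpansive.

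In Section \ref{sec:syn} we prove the synthesis theorem. The set on which $u$ vanishes may be arbitrary, and the approximating functions can be chosen bounded and lying between $0$ and $u$. As consequences we obtain (\ref{eq:syn}), approximation of weak solutions by potentials of measures, and a parabolic version of a theorem of Brezis and Browder. Polyhedricity is proved in Section \ref{sec:poly}.

Section \ref{sec:p} concerns the analogue of $\W$ built on $W^{1,p}_0(D)$. There we obtain cut-off functions and a removability theorem for unbounded solutions. We do not prove synthesis for $p\ne2$.

The following notation is used throughout. On $\R^k$ we use the norm $|a|=\sum_i|a_i|$, and Lipschitz constants refer to this norm. Likewise, the norm of a $k$-tuple of elements of $V$ or $V'$ is the sum of the norms of its components. For functions $u,v$ we write
\[
v\preceq u\quad\text{if}\quad -u^-\le v\le u^+\ \text{ a.e.},
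\]
that is, if $v$ lies between $0$ and $u$. The support of a function is the smallest closed set outside of which it vanishes a.e. Unless stated otherwise, $C$ is an absolute constant whose value may change from one occurrence to the next.

\section{Preliminary results}\label{sec:prel}

Let $X$ be a locally compact separable metric space and $m$ a Radon measure on $X$ with full support. We denote by $(\cdot,\cdot)$ and $\|\cdot\|$ the inner product and the norm of $H=L^2(X;m)$. Let $(\mathcal E,V)$ be a regular symmetric Dirichlet form on $H$ (see \cite{FOT}) and let $\|v\|_V^2=\mathcal E(v,v)+\|v\|^2$. Examples are $V=H^1_0(D)$ with $X=D$, and $V=H^s(\R^d)$ with $0<s\le1$. We have $V\subset H\subset V'$ and $\|v\|_{V'}\le\|v\|\le\|v\|_V$.

The isometry $A:V\to V'$ is defined by $\langle Av,w\rangle=\mathcal E(v,w)+(v,w)$. For $\lambda>0$ the resolvent $R_\lambda=(\lambda+A)^{-1}:H\to V$ preserves positivity and
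\begin{equation}\label{eq:res}
\|R_\lambda g\|\le(1+\lambda)^{-1}\|g\|,\qquad g\in H.
\end{equation}
We also need the contraction property of Dirichlet forms in several variables (see \cite[Section I.3.3]{BH}). If $\Phi:\R^k\to\R$ is $L$-Lipschitz and $\Phi(0)=0$, then for $f\in V^k$,
\begin{equation}\label{eq:contr}
\Phi(f)\in V,\qquad\|\Phi(f)\|_V\le L\|f\|_V .
\end{equation}

Put $Q=[0,T]\times X$. On $Q$, ``a.e.'' refers to $dt\otimes m$, and $\|\cdot\|_2$ is the norm of $L^2(Q)$. The Hilbert space $\W$ is defined by (\ref{eq:W}), and for $f\in\W^k$ we set
\[
\|f\|_\W^2=\int_0^T\big(\|f(t)\|_V^2+\|f'(t)\|_{V'}^2\big)\,dt .
\]
Since $C^\infty([0,T];V)$ is dense in $\W$ and $V\cap C_c(X)$ is dense in $V$, the space $\W\cap C_c(Q)$ is dense in $\W$.

Let $N\ge2$, $\tau=T/N$ and $I_n=((n-1)\tau,n\tau]$. For a sequence $g=(g^1,\dots,g^N)$ we put
\[
\delta g^n=\frac{g^{n+1}-g^n}{\tau}\quad(1\le n\le N-1),\qquad \delta g^0=\delta g^N=0 .
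\]
If $g^n\in V^k$, we denote by $\bar g$ the step function equal to $g^n$ on $I_n$, and we write
\[
\|g\|_\tau^2=\tau\sum_{n=1}^N\big(\|g^n\|_V^2+\|\delta g^n\|_{V'}^2\big).
\]
For $f\in\W^k$ let $f_N$ be the sequence of averages $f_N^n=\tau^{-1}\int_{I_n}f(t)\,dt$.

\begin{lemma}\label{lem:disc}
{\rm(i)} If $f\in\W^k$, then $\|f_N\|_\tau\le\|f\|_\W$ and $\bar f_N\to f$ in $L^2(Q)$.

{\rm(ii)} If $g_N\in V^N$ and $\|g_N\|_\tau\le M$ for all $N$, then a subsequence of $\{\bar g_N\}$ converges weakly in $L^2(0,T;V)$ to some $g\in\W$ with $\|g\|_\W\le M$.
\end{lemma}

\begin{proof}
For $1\le n<N$ we have $\delta f_N^n=\tau^{-2}\int_{I_n}\int_t^{t+\tau}f'(r)\,dr\,dt$, so the estimate in (i) follows from Jensen's inequality. The convergence of averages is standard.

To prove (ii), let $d_N$ be the step function equal to $\delta g_N^n$ on $I_n$. Along a subsequence, $(\bar g_N,d_N)$ converges weakly in $L^2(0,T;V)\times L^2(0,T;V')$ to a pair $(g,d)$ of norm at most $M$. For $\eta\in C_c^\infty(0,T)$ and large $N$,
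\[
\int_0^Td_N(t)\eta(t)\,dt=-\int_0^T\bar g_N(t)\,\frac{\eta(t)-\eta(t-\tau)}\tau\,dt .
\]
Letting $N\to\infty$ we get $d=g'$.
\end{proof}

\section{Energy inequality and a monotone scheme}\label{sec:scheme}

In this section $N$ is fixed. We study a discrete version of the equation $AU=b(f,U')$ for nonlinearities of the following kind.

\begin{definition}
A function $b:\R^k\times\R\to\R$ is \emph{admissible} with constant $L>0$ if it is $L$-Lipschitz, $b(0,0)=0$, and the primitive
\[
B(a,s)=\int_0^sb(a,y)\,dy
\]
has partial derivatives $\partial B/\partial a_i$, $i=1,\dots,k$, which are $L$-Lipschitz on $\R^k\times\R$.
\end{definition}

\begin{example}\label{ex}
Let $\beta(x,s)=(x-|s|)^+$. Although $\beta$ is not differentiable in $x$, the function
\[
\frac{\partial}{\partial x}\int_0^s\beta(x,y)\,dy=\operatorname{sgn}(s)\min\{|s|,x^+\}
\]
is $1$-Lipschitz on $\R^2$. Hence the following functions of the real variables $a,c,s$ are admissible with constant $3$:
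\begin{align*}
b_1(a,s)&=|s|+\beta(a,s)+\beta(-a,s)=\max\{|a|,|s|\},\\
b_2(a,s)&=1-\beta(1-a,s)=\min\{1,a+|s|\},\\
b_3(a,c,s)&=a-\beta(a-c,s)+\beta(-a-c,s),\\
b_\pm(c,s)&=\pm(c+|s|).
\end{align*}
Note that $b_3(a,c,s)=T_{c+|s|}(a)$ if $c\ge0$.
\end{example}

With an admissible $b$ we associate Godunov's flux
\[
\hat b(a,r,s)=\begin{cases}\max_{r\le y\le s}b(a,y),&r\le s,\\[2pt] \min_{s\le y\le r}b(a,y),&s\le r.\end{cases}
\]

\begin{lemma}\label{lem:god}
{\rm(i)} $\hat b(a,r,s)$ is one of the values of $b(a,\cdot)$. If $b(a,\cdot)\le b_*(a_*,\cdot)$, then $\hat b(a,\cdot,\cdot)\le\hat b_*(a_*,\cdot,\cdot)$.

{\rm(ii)} $\hat b$ is $L$-Lipschitz, vanishes at the origin, and is nonincreasing in $r$ and nondecreasing in $s$.

{\rm(iii)} $(s-r)\,\hat b(a,r,s)\ge B(a,s)-B(a,r)$.
\end{lemma}

\begin{proof}
Assertion (i) is obvious. When $s$ increases or $r$ decreases, the interval in the maximum grows and the interval in the minimum shrinks. Since the two formulas agree for $r=s$, this gives the monotonicity. Moving $a$ or one endpoint by $h$ changes the extremum by at most $L|h|$, which completes the proof of (ii). Finally, $\int_r^sb(a,y)\,dy$ is at most $(s-r)\max_{[r,s]}b(a,\cdot)$ if $r\le s$, and at most $(s-r)\min_{[s,r]}b(a,\cdot)$ if $s\le r$.
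\end{proof}

The point of the next lemma is that the differences of $f$ enter only through their norms in $V'$.

\begin{lemma}\label{lem:energy}
Let $b$ be admissible with constant $L$, let $f^1,\dots,f^N\in V^k$, and let $\mu^0,\dots,\mu^N\in V$ with $\mu^0=\mu^N=0$. Put $\rho^n=\hat b(f^n,\mu^{n-1},\mu^n)$ for $n=1,\dots,N$. Then $\rho^n\in V$,
\begin{equation}\label{eq:rhoV}
\|\rho^n\|_V\le L\big(\|f^n\|_V+\|\mu^{n-1}\|_V+\|\mu^n\|_V\big),
\end{equation}
and
\begin{equation}\label{eq:energy}
\sum_{n=1}^{N-1}(\delta\rho^n,\mu^n)\le L\sum_{n=1}^{N-1}\|\delta f^n\|_{V'}\big(\|f^n\|_V+\|f^{n+1}\|_V+\|\mu^n\|_V\big).
\end{equation}
\end{lemma}

\begin{proof}
The first assertion follows from (\ref{eq:contr}) and Lemma \ref{lem:god}(ii). Since $|B(a,s)|\le L(|a|+|s|)|s|$, all the integrals below are finite. We sum by parts, apply Lemma \ref{lem:god}(iii), and then rearrange the sum using $B(\cdot,0)=0$:
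\begin{align*}
\tau\sum_{n=1}^{N-1}(\delta\rho^n,\mu^n)&=-\sum_{n=1}^N(\rho^n,\mu^n-\mu^{n-1})\\
&\le\sum_{n=1}^N\int_X\big(B(f^n,\mu^{n-1})-B(f^n,\mu^n)\big)\,dm\\
&=\sum_{n=1}^{N-1}\int_X\big(B(f^{n+1},\mu^n)-B(f^n,\mu^n)\big)\,dm\\
&=\tau\sum_{n=1}^{N-1}\sum_{i=1}^k\big(\delta f_i^n,\Phi_i(f^n,f^{n+1},\mu^n)\big).
\end{align*}
Here
\[
\Phi_i(a,\bar a,s)=\int_0^1\frac{\partial B}{\partial a_i}\big(a+y(\bar a-a),s\big)\,dy .
\]
The function $\Phi_i$ is $L$-Lipschitz and vanishes for $s=0$. Therefore (\ref{eq:energy}) follows from (\ref{eq:contr}) and the inequality $(h,g)\le\|h\|_{V'}\|g\|_V$.
\end{proof}

\begin{proposition}\label{prop:scheme}
Let $b$ be admissible with constant $L$ and let $f^1,\dots,f^N\in V^k$.

{\rm(i)} There is a unique $U=U(b,f)\in V^N$ such that
\begin{equation}\label{eq:scheme}
AU^n=\hat b(f^n,\delta U^{n-1},\delta U^n),\qquad n=1,\dots,N.
\end{equation}

{\rm(ii)} The sequence $\rho^n=AU^n$ belongs to $V^N$, and $\|\rho\|_\tau\le C_L\|f\|_\tau$ with $C_L$ depending only on $L$.

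{\rm(iii)} Let $(b_*,f_*)$ be another such pair, possibly with a different $k$. If $b(f^n(x),\cdot)\le b_*(f_*^n(x),\cdot)$ for every $n$ and a.e. $x$, then $U(b,f)\le U(b_*,f_*)$.
\end{proposition}

\begin{proof}
(i) Fix $\lambda\ge2L/\tau$. For $x\in X$ and $y\in\R^N$ put
\[
\Gamma^n(x,y)=\lambda y^n+\hat b\big(f^n(x),\delta y^{n-1},\delta y^n\big).
\]
By Lemma \ref{lem:god}(ii), $\Gamma^n$ is nondecreasing in $y^j$ for $j\ne n$. By the choice of $\lambda$ it is also nondecreasing in $y^n$. Adding a constant $c$ to all coordinates of $y$ adds $\lambda c$ to $\Gamma^n$. Consequently,
\[
|\Gamma^n(x,y)-\Gamma^n(x,z)|\le\lambda\max_j|y^j-z^j| .
\]
Since $\Gamma^n(\cdot,0)=b(f^n,0)\in H$, the formula $(SU)^n=R_\lambda\Gamma^n(\cdot,U)$ defines an order preserving map $S:H^N\to V^N$. Its fixed points are exactly the solutions of (\ref{eq:scheme}). As $R_\lambda$ preserves positivity,
\[
\max_n|(SU)^n-(SZ)^n|\le\lambda R_\lambda\big(\max_j|U^j-Z^j|\big).
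\]
By (\ref{eq:res}), $S$ is a contraction with constant $\lambda/(1+\lambda)$ for the complete norm $\|\max_n|U^n|\,\|$ on $H^N$. This proves (i).

(ii) We apply Lemma \ref{lem:energy} with $\mu^n=\delta U^n$. Since $\delta\rho^n=A\mu^n$, we have
\[
(\delta\rho^n,\mu^n)=\|\mu^n\|_V^2,\qquad\|\delta\rho^n\|_{V'}=\|\mu^n\|_V .
\]
Let $E^2=\tau\sum_n\|\mu^n\|_V^2$. By (\ref{eq:energy}) and the Schwarz inequality,
\[
E^2\le L\|f\|_\tau\big(2\|f\|_\tau+E\big),
\]
so $E\le(L+2)\|f\|_\tau$. By (\ref{eq:rhoV}), $\|\rho\|_\tau\le L(\|f\|_\tau+2E)+E$, and (ii) follows.

(iii) Define $S$ and $S_*$ with the same sufficiently large $\lambda$. By Lemma \ref{lem:god}(i), $SZ\le S_*Z$ for all $Z\in H^N$. Since $S$ preserves order, the iterates satisfy $S^j0\le S_*^j0$ for all $j$. It remains to let $j\to\infty$.
\end{proof}

\section{Truncations in the space $\W$}\label{sec:trunc}

We now construct substitutes for the functions $|u|$, $\min\{|u|,1\}$ and $u-T_\theta(u)$. Assertion (i) below goes back to Pierre \cite{Pierre}, who used parabolic potentials. We include it because it follows at once from the same scheme.

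\begin{theorem}\label{th:trunc}
Let $u\in\W$.

{\rm(i)} There is $\theta\in\W$ such that $\theta\ge|u|$ a.e. and $\|\theta\|_\W\le C\|u\|_\W$.

{\rm(ii)} There is $\zeta\in\W$ such that $\min\{|u|,1\}\le\zeta\le1$ a.e. and $\|\zeta\|_\W\le C\|u\|_\W$.

{\rm(iii)} For every nonnegative $\theta\in\W$ there is $v\in\W$ such that $v\preceq u-T_\theta(u)$ and
\[
\|v\|_\W\le CM,\qquad\|u-v\|_2\le CM^{2/3}\|\theta\|_\W^{1/3},
\]
where $M=\|u\|_\W+\|\theta\|_\W$.
\end{theorem}

\begin{proof}
Let $b$ be one of the functions of Example \ref{ex} and let $f\in\W^k$. Put $U_N=U(b,f_N)$ and $\rho_N=AU_N$. By Proposition \ref{prop:scheme}(ii) and Lemma \ref{lem:disc}, $\|\rho_N\|_\tau\le C\|f\|_\W$, and a subsequence of $\{\bar\rho_N\}$ converges weakly in $L^2(Q)$ to some $\rho\in\W$ with
\[
\|\rho\|_\W\le C\|f\|_\W .
\]
By Lemma \ref{lem:god}(i), at a.e. point $\bar\rho_N$ is one of the values of $b(\bar f_N,\cdot)$. The inequalities that this gives below pass to the limit, because $\bar f_N\to f$ strongly in $L^2(Q)$.

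(i) Take $b=b_1$ and $f=u$. Then $\bar\rho_N\ge|\bar u_N|$, and we put $\theta=\rho$.

(ii) Take $b=b_2$ and $f=\theta$, with $\theta$ from (i). Then $\min\{1,\bar\theta_N\}\le\bar\rho_N\le1$, and we put $\zeta=\rho$.

(iii) Take $b=b_3$ and $f=(u,\theta)$, so that $\|f\|_\W\le M$, and put $v=u-\rho$. Then $\|v\|_\W\le CM$. Since $0\le\beta(x,s)\le x^+$,
\[
-(\bar u_N+\bar\theta_N)^-\le\bar u_N-\bar\rho_N\le(\bar u_N-\bar\theta_N)^+ .
\]
Hence $-(u+\theta)^-\le v\le(u-\theta)^+$. As $\theta\ge0$, this means that $v\preceq u-T_\theta(u)$.

It remains to estimate $\|\rho\|_2$. For $c\ge0$ we have $b_-(c,s)\le b_3(a,c,s)\le b_+(c,s)$. By Proposition \ref{prop:scheme}(iii),
\[
Z_-\le U_N\le Z_+,\qquad\text{where } Z_\pm=U(b_\pm,\theta_N).
\]
Moreover, $\|Z_\pm^n\|\le\|Z_\pm^n\|_V=\|AZ_\pm^n\|_{V'}\le\|AZ_\pm^n\|_V$. Applying Proposition \ref{prop:scheme}(ii) to $Z_\pm$ we therefore get
\begin{equation}\label{eq:Usmall}
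\|\bar U_N\|_2\le C\|\theta\|_\W .
\end{equation}
Next,
\[
\|\rho_N^n\|^2=\langle AU_N^n,\rho_N^n\rangle\le\|U_N^n\|_V\|\rho_N^n\|_V,\qquad\|U_N^n\|_V^2=(\rho_N^n,U_N^n).
\]
Summing over $n$ and using the Schwarz inequality twice gives
\[
\|\bar\rho_N\|_2^4\le\|\rho_N\|_\tau^2\,\|\bar\rho_N\|_2\,\|\bar U_N\|_2 .
\]
By (\ref{eq:Usmall}), $\|\bar\rho_N\|_2^3\le CM^2\|\theta\|_\W$, and the same bound holds for the weak limit $\rho=u-v$.
\end{proof}

\begin{corollary}\label{cor:between}
Let $u_n\to u$ in $\W$, and let $z\in\W$ satisfy $z\preceq u$. Then there are $z_n\in\W$ such that $z_n\preceq z$, $z_n\preceq u_n$ and $z_n\to z$ weakly in $\W$.
\end{corollary}

\begin{proof}
By Theorem \ref{th:trunc}(i) there are $\theta_n\ge|u-u_n|$ with $\|\theta_n\|_\W\to0$. By Theorem \ref{th:trunc}(iii) there are $z_n\preceq z-T_{\theta_n}(z)$ which are bounded in $\W$ and converge to $z$ in $L^2(Q)$, hence weakly in $\W$. Clearly $z_n\preceq z$. Furthermore,
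\[
z_n\le(z-\theta_n)^+\le(u^+-\theta_n)^+\le u_n^+,
\]
and in the same way $z_n\ge-u_n^-$.
\end{proof}

\section{Parabolic capacity and spectral synthesis}\label{sec:syn}

\begin{definition}
The capacity of a relatively open set $O\subset Q$ is
\[
\Cp(O)=\inf\{\|e\|_\W:\ e\in\W,\ e\ge\mathbf 1_O\text{ a.e.}\},
\]
where $\inf\emptyset=\infty$. For $F\subset Q$, $\Cp(F)$ is the infimum of $\Cp(O)$ over open $O\supset F$. A property holds \emph{q.e.} if it holds outside a set of capacity zero. A function on $Q$ is \emph{quasi-continuous} if there are open sets $O$ of arbitrarily small capacity such that its restriction to $Q\setminus O$ is finite and continuous.
\end{definition}

By adding the functions $e$ one sees that $\Cp$ is countably subadditive. Sets of capacity zero have measure zero. If $V=H^1_0(D)$, then by \cite{Pierre} the subsets of $(0,T)\times D$ of capacity zero are the null sets of the usual capacity of the heat operator. The following facts are standard, and we recall their short proofs.

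\begin{lemma}\label{lem:qc}
{\rm(i)} A quasi-continuous function which is nonnegative a.e. on an open set $G$ is nonnegative q.e. on $G$.

{\rm(ii)} Every $u\in\W$ has a quasi-continuous version $\tilde u$, unique up to a set of capacity zero.

{\rm(iii)} If $\|u_n-u\|_\W\le4^{-n}$, then $\tilde u_n\to\tilde u$ q.e.
\end{lemma}

\begin{proof}
Let $g$ be the function in (i), and let $O$ be an open set such that $g$ is continuous on $Q\setminus O$. The set $O\cup(G\cap\{g<0\})$ is open and differs from $O$ by a set of measure zero, so it has the same capacity as $O$. This proves (i) and the uniqueness in (ii).

Similarly, let $\tilde u$ be a quasi-continuous version of $u\in\W$ which is continuous on $Q\setminus O$, and let $c>0$. Then $O'=O\cup\{|\tilde u|>c\}$ is open, and $e+\theta/c\ge\mathbf 1_{O'}$ a.e. whenever $e\ge\mathbf 1_O$ and $\theta\ge|u|$. By Theorem \ref{th:trunc}(i),
\begin{equation}\label{eq:weak}
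\Cp(\{|\tilde u|>c\})\le C\|u\|_\W/c .
\end{equation}
Given $u\in\W$, choose $u_n\in\W\cap C_c(Q)$ with $\|u_n-u\|_\W\le4^{-n}$. By (\ref{eq:weak}), the open set $\bigcup_{n\ge j}\{|u_{n+1}-u_n|>2^{-n}\}$ has capacity at most $C2^{-j}$, and $\{u_n\}$ converges uniformly outside it. This proves the existence in (ii). Assertion (iii) follows in the same way from (\ref{eq:weak}) applied to $u_n-u$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{th:syn}
Let $F$ be an arbitrary subset of $Q$ and let $u\in\W$. The following conditions are equivalent.
\begin{enumerate}
\item[\rm(a)] $\tilde u=0$ q.e. on $F$.
\item[\rm(b)] There are bounded functions $w_n\in\W$ with compact supports disjoint from $F$ such that $w_n\preceq u$ and $w_n\to u$ in $\W$.
\item[\rm(c)] $u$ is a limit in $\W$ of functions whose supports are disjoint from $F$.
\end{enumerate}
\end{theorem}

\begin{proof}
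Clearly (b) implies (c), and (c) implies (a) by Lemma \ref{lem:qc}. Assume (a).

Choose $u_n\in\W\cap C_c(Q)$ with $\|u_n-u\|_\W\le4^{-n}$. There is a set $P$ of capacity zero such that $u_n\to\tilde u$ on $Q\setminus P$ and $\tilde u=0$ on $F\setminus P$. Choose open sets $O_j\supset P$ and functions $e_j,d_j\in\W$ such that
\[
e_j\ge\mathbf 1_{O_j},\quad d_j\ge|u_{j+1}-u_j|\quad\text{a.e.},\qquad\|e_j\|_\W+\|d_j\|_\W\le C2^{-j}.
\]
For $d_j$ we have used Theorem \ref{th:trunc}(i). Since the form is regular, there is a nonnegative $\chi_n\in\W\cap C_c(Q)$, independent of $t$, which is strictly positive on $\supp u_n$ and satisfies $\|\chi_n\|_\W\le2^{-n}$. Put
\[
g_n=\chi_n+\sum_{j\ge n}\big(|u_{j+1}-u_j|+\mathbf 1_{O_j}\big),\qquad\theta_n=\chi_n+\sum_{j\ge n}(d_j+e_j).
\]
The function $g_n:Q\to[0,\infty]$ is defined everywhere and is lower semicontinuous. Moreover, $g_n\le\theta_n$ a.e., $\|\theta_n\|_\W\to0$, and
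\begin{equation}\label{eq:gn}
g_n=\infty\ \text{ on }P,\qquad g_n\ge\chi_n+|u_n-\tilde u|\ \text{ on }Q\setminus P.
\end{equation}
By lower semicontinuity the set
\[
K_n=\{z\in\supp u_n:\ g_n(z)\le|u_n(z)|\}
\]
is compact. By (\ref{eq:gn}), $g_n>|u_n|$ on $F\cap\supp u_n$, so $K_n\cap F=\emptyset$.

Apply Theorem \ref{th:trunc}(iii) to the pair $(u_n,\theta_n)$. We get functions
\[
v_n\preceq u_n-T_{\theta_n}(u_n)
\]
which are bounded in $\W$ and satisfy $\|u_n-v_n\|_2\to0$. Hence $v_n\to u$ weakly in $\W$. Each $v_n$ is a bounded function, because $|v_n|\le|u_n|$. Outside $K_n$ we have $|u_n|\le\theta_n$ a.e., so $\supp v_n\subset K_n$. Finally, $\theta_n\ge|u_n-u|$ a.e. by (\ref{eq:gn}). Thus $(u_n-\theta_n)^+\le u^+$ and $(u_n+\theta_n)^-\le u^-$, which shows that $v_n\preceq u$.

The bounded functions $w\in\W$ which satisfy $w\preceq u$ and have compact support disjoint from $F$ form a convex set. We have shown that $u$ lies in its weak closure. By Mazur's theorem it lies in its strong closure, which is (b).
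\end{proof}

For a closed set $F\subset Q$, we say that $\sigma\in\W'$ is \emph{supported by} $F$ if $\sigma(w)=0$ for all $w\in\W$ with compact support disjoint from $F$. Let $\mathcal M(F)$ be the cone of those $\nu\in\W'$ supported by $F$ which are nonnegative on $\W_+=\{w\in\W:w\ge0\}$. By the Riesz representation theorem, each such $\nu$ acts on $\W\cap C_c(Q)$ as a positive Radon measure carried by $F$.

\begin{corollary}\label{cor:dual}
Let $F\subset Q$ be closed. Every $\sigma\in\W'$ supported by $F$ is a limit in $\W'$ of differences of elements of $\mathcal M(F)$.
\end{corollary}

\begin{proof}
Since $\W$ is reflexive, it suffices to show that $\sigma(u)=0$ whenever $u\in\W$ is annihilated by $\mathcal M(F)$. Let $\W_F$ be the space of functions in $\W$ with compact support disjoint from $F$. A functional in $\W'$ which is nonnegative on the convex cone $\W_++\W_F$ belongs to $\mathcal M(F)$. By the separation theorem, both $u$ and $-u$ lie in the closure of this cone. By Lemma \ref{lem:qc}, $\tilde u=0$ q.e. on $F$. Hence $\sigma(u)=0$ by Theorem \ref{th:syn}.
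\end{proof}

In the rest of this section $X=D$ is an open subset of $\R^d$, $V=H^1_0(D)$, and $\Omega$ is an arbitrary open subset of $(0,T)\times D$. If $w\in\W$ has compact support in $\Omega$, then its mollifications in $(t,x)$ with small radius belong to $C_c^\infty(\Omega)$ and converge to $w$ in $\W$. They are uniformly bounded if $w$ is bounded. Therefore Theorem \ref{th:syn} with $F=Q\setminus\Omega$ gives the following.

\begin{corollary}\label{cor:smooth}
Equality {\rm(\ref{eq:syn})} holds.
\end{corollary}

Let $a(t,x)$ be a bounded measurable uniformly elliptic matrix, not necessarily symmetric. By Lions' theorem, $\eta\mapsto-\eta'-\dv(a^{\top}\nabla\eta)$ is an isomorphism of $\{\eta\in\W:\eta(T)=0\}$ onto $L^2(0,T;V')$. By transposition, for each $\sigma\in\W'$ there is a unique $u=\mathcal G\sigma\in L^2(0,T;V)$ such that
\begin{equation}\label{eq:pot}
-\int_0^T\langle\eta',u\rangle\,dt+\int_Qa\nabla u\cdot\nabla\eta\,dx\,dt=\sigma(\eta)
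\end{equation}
for all $\eta\in\W$ with $\eta(T)=0$, and the operator $\mathcal G$ is bounded. For a measure $\nu$, the function $\mathcal G\nu$ is its parabolic potential.

\begin{corollary}
Let $u\in L^2(0,T;V)$ be a weak solution of $\partial_tu=\dv(a\nabla u)$ in $\Omega$. Then $u$ is a limit in $L^2(0,T;V)$ of differences of potentials of measures from $\mathcal M(Q\setminus\Omega)$.
\end{corollary}

\begin{proof}
Define $\sigma(\eta)$ for all $\eta\in\W$ by the left-hand side of (\ref{eq:pot}). Then $u=\mathcal G\sigma$. The functional $\sigma$ vanishes on $C_c^\infty(\Omega)$, so by mollification it is supported by $Q\setminus\Omega$. Now apply Corollary \ref{cor:dual}.
\end{proof}

The condition $w_n\preceq u$ in Theorem \ref{th:syn} allows us to carry over to $\W$ an argument used by Brezis and Browder \cite{BB} for Sobolev spaces.

\begin{corollary}
Let $\sigma\in\W'$ and $g\in L^1_{\rm loc}(\Omega)$ satisfy $\sigma(\eta)=\int_\Omega g\eta$ for all $\eta\in C_c^\infty(\Omega)$. If $u\in\W$, $\tilde u=0$ q.e. on $Q\setminus\Omega$ and $(gu)^-\in L^1(\Omega)$, then $gu\in L^1(\Omega)$ and $\sigma(u)=\int_\Omega gu$.
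\end{corollary}

\begin{proof}
Take $w_n$ as in Theorem \ref{th:syn}(b). We may assume that $w_n\to u$ a.e. By mollification, $\sigma(w_n)=\int_\Omega gw_n$. Since $gw_n\ge-(gu)^-$, Fatou's lemma shows that $gu$ is integrable. Since $|gw_n|\le|gu|$, the equality follows by dominated convergence.
\end{proof}

\section{Polyhedricity of sets with pointwise bounds}\label{sec:poly}

Let $\mathcal K\subset\W$ be a nonempty closed convex set. For $u\in\mathcal K$ let $\mathcal R(u)$ be the convex cone of those $w\in\W$ for which $u+\varepsilon w\in\mathcal K$ for some $\varepsilon>0$. Its closure is the tangent cone $\mathcal T(u)$.

\begin{definition}
$\mathcal K$ is \emph{polyhedric} if
\begin{equation}\label{eq:poly}
\mathcal T(u)\cap\ker\sigma=\overline{\mathcal R(u)\cap\ker\sigma}
\end{equation}
for every $u\in\mathcal K$ and every $\sigma\in\W'$ which is nonpositive on $\mathcal T(u)$.
\end{definition}

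\begin{theorem}\label{th:poly}
Assume that $\mathcal K$ contains every $v\in\W$ such that $u_1\wedge u_2\le v\le u_1\vee u_2$ a.e. for some $u_1,u_2\in\mathcal K$. Then $\mathcal K$ is polyhedric. In particular, for arbitrary $h_1,h_2:Q\to[-\infty,\infty]$, each of the sets
\[
\{u\in\W:h_1\le u\le h_2\text{ a.e.}\},\qquad\{u\in\W:h_1\le\tilde u\le h_2\text{ q.e.}\}
\]
is polyhedric if it is nonempty.
\end{theorem}

\begin{proof}
Fix $u\in\mathcal K$. If $w\in\mathcal R(u)$, $z\in\W$ and $z\preceq w$, then $z\in\mathcal R(u)$, because $u+\varepsilon z$ lies between $u$ and $u+\varepsilon w$.

The cone $\mathcal T(u)$ has the same property. Indeed, let $w\in\mathcal T(u)$, $z\in\W$ and $z\preceq w$. Choose $w_n\in\mathcal R(u)$ converging to $w$. Corollary \ref{cor:between} gives $z_n\preceq w_n$ such that
\begin{equation}\label{eq:zn}
z_n\in\mathcal R(u),\qquad z_n\preceq z,\qquad z_n\to z\text{ weakly in }\W .
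\end{equation}
As $\mathcal T(u)$ is weakly closed, $z\in\mathcal T(u)$.

Now let $\sigma\le0$ on $\mathcal T(u)$ and let $w\in\mathcal T(u)\cap\ker\sigma$. Take $z_n$ as in (\ref{eq:zn}) with $z=w$. Then $w-z_n\preceq w$, so $w-z_n\in\mathcal T(u)$. The numbers $\sigma(z_n)$ and $\sigma(w-z_n)$ are nonpositive and their sum is zero. Hence $z_n\in\mathcal R(u)\cap\ker\sigma$, and by Mazur's theorem $w$ belongs to the closure of this convex set. The opposite inclusion in (\ref{eq:poly}) is trivial.

The two particular sets are closed and convex and satisfy the hypothesis. For the second one this follows from Lemma \ref{lem:qc}.
\end{proof}

By the theorem of Mignot \cite{Mignot} and Haraux \cite{Haraux}, the metric projection $\Pi$ onto a polyhedric subset of a Hilbert space is directionally differentiable at every point $g$. Its derivative in the direction $h$ is the projection of $h$ onto $\mathcal T(\Pi g)\cap(g-\Pi g)^\perp$. Thus we obtain the following.

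\begin{corollary}
For any of the sets $\mathcal K$ of Theorem {\rm\ref{th:poly}}, the metric projection of $\W$ onto $\mathcal K$ is directionally differentiable everywhere.
\end{corollary}

\section{Cut-off functions and removable sets for $p$-parabolic capacity}\label{sec:p}

In this section we show that the first two parts of Theorem \ref{th:trunc} do not depend on the Hilbert structure. Let $D\subset\R^d$ be open and bounded, let $\max\{1,\frac{2d}{d+2}\}<p<\infty$, and put $p'=p/(p-1)$. We equip $V_p=W^{1,p}_0(D)$ with the norm $\|\nabla v\|_{L^p}$. This space is compactly embedded in $L^2(D)$. Let $\W_p$ be the Banach space of those $u\in L^p(0,T;V_p)$ for which $u'\in L^{p'}(0,T;V_p')$, and put
\[
J(u)=\int_0^T\big(\|u\|_{V_p}^p+\|u'\|_{V_p'}^{p'}\big)\,dt .
\]

\begin{theorem}\label{th:p}
For every $u\in\W_p$ there are $\theta,\zeta\in\W_p$ such that
\[
\theta\ge|u|,\quad\min\{|u|,1\}\le\zeta\le1\quad\text{a.e.},\qquad J(\theta)+J(\zeta)\le C_pJ(u),
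\]
where $C_p$ depends only on $p$.
\end{theorem}

\begin{proof}
Inequality (\ref{eq:contr}) holds in $V_p$. Hence so does Lemma \ref{lem:energy}, whose proof uses only (\ref{eq:contr}) and the inclusion $V\subset H$. The proof of Lemma \ref{lem:disc} applies with the exponents $p,p'$, and gives $\bar f_N\to f$ in $L^p(0,T;V_p)$.

Let $b=b_1$ or $b=b_2$, and let $f\in\W_p$. For $\mu=(\mu^1,\dots,\mu^{N-1})\in V_p^{N-1}$ put $\mu^0=\mu^N=0$ and $\rho^n=\hat b(f_N^n,\mu^{n-1},\mu^n)$. Define an operator from $V_p^{N-1}$ to its dual by
\[
(\mathcal A\mu)^n=-\dv(|\nabla\mu^n|^{p-2}\nabla\mu^n)-\delta\rho^n,\qquad n=1,\dots,N-1 .
\]
The first term is bounded, continuous and monotone. The second is Lipschitz in $L^2(D)^{N-1}$, so it maps weakly convergent sequences of $V_p^{N-1}$ to strongly convergent ones. Thus $\mathcal A$ is bounded and pseudomonotone. By (\ref{eq:energy}),
\begin{equation}\label{eq:coerc}
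\langle\mathcal A\mu,\mu\rangle\ge\sum_{n=1}^{N-1}\Big(\|\mu^n\|_{V_p}^p-3\|\delta f_N^n\|_{V_p'}\big(\|f_N^n\|_{V_p}+\|f_N^{n+1}\|_{V_p}+\|\mu^n\|_{V_p}\big)\Big),
\end{equation}
so $\mathcal A$ is coercive. A bounded, pseudomonotone and coercive operator on a separable reflexive Banach space is surjective \cite[Chapter 2, Theorem 2.7]{Lions}. Hence $\mathcal A\mu=0$ for some $\mu$.

For this $\mu$, (\ref{eq:coerc}) and Young's inequality give $\tau\sum_n\|\mu^n\|_{V_p}^p\le C_pJ(f)$. The equation gives $\|\delta\rho^n\|_{V_p'}^{p'}\le\|\mu^n\|_{V_p}^p$. Together with (\ref{eq:rhoV}) this yields
\[
\tau\sum_{n=1}^N\big(\|\rho^n\|_{V_p}^p+\|\delta\rho^n\|_{V_p'}^{p'}\big)\le C_pJ(f).
\]
We now let $N\to\infty$ as in the proof of Theorem \ref{th:trunc}. The choice $(b,f)=(b_1,u)$ gives $\theta$, and then the choice $(b,f)=(b_2,\theta)$ gives $\zeta$.
\end{proof}

Following \cite{DPP}, define the capacity $\Cp_p$ on $(0,T)\times D$ as in Section \ref{sec:syn}, with $\W_p$ in place of $\W$. If $\Cp_p(F)=0$, then Theorem \ref{th:p} provides $\zeta_n\in\W_p$ such that
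\begin{equation}\label{eq:cut}
0\le\zeta_n\le1,\qquad\zeta_n=1\text{ a.e. in a neighbourhood of }F,\qquad\zeta_n\to0\text{ in }\W_p .
\end{equation}

\begin{corollary}\label{cor:rem}
Let $\Omega\subset(0,T)\times D$ be open, and let $F\subset\Omega$ be relatively closed with $\Cp_p(F)=0$. Assume that $u,\nabla u\in L^p_{\rm loc}(\Omega)$, $\xi\in L^{p'}_{\rm loc}(\Omega;\R^d)$ and $g\in L^1_{\rm loc}(\Omega)$. If the equation $\partial_tu=\dv\xi+g$ holds in the sense of distributions in $\Omega\setminus F$, then it holds in $\Omega$.
\end{corollary}

\begin{proof}
Let $\eta,\chi\in C_c^\infty(\Omega)$ with $\chi=1$ on an open set $G\supset\supp\eta$. For bounded $w\in\W_p$ with compact support in $G$ put
\[
\sigma(w)=-\int_0^T\langle w',\chi u\rangle\,dt+\int_\Omega(\xi\cdot\nabla w-gw)\,dx\,dt .
\]
Take $\zeta_n$ as in (\ref{eq:cut}). The function $\eta(1-\zeta_n)$ has compact support in $G\setminus F$, so $\sigma(\eta(1-\zeta_n))=0$ by mollification. Being uniformly bounded, the $\zeta_n$ tend to zero in $L^q((0,T)\times D)$ for every $q<\infty$, and hence in $L^{p'}(0,T;V_p')$. Since $(\eta\zeta_n)'=\zeta_n\partial_t\eta+\eta\zeta_n'$, it follows that $\eta\zeta_n\to0$ in $\W_p$. Moreover, $\int_\Omega g\eta\zeta_n\to0$ by dominated convergence. Thus $\sigma(\eta)=\sigma(\eta\zeta_n)\to0$.
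\end{proof}

\begin{remark}
The removability arguments of \cite{AS,MS} use cut-off functions whose time derivatives contain an $L^1$ part, and these are tested against bounded solutions or supersolutions. Corollary \ref{cor:rem} assumes neither that $u$ is bounded nor any relation between $\xi$ and $\nabla u$. In particular, it applies to each component of a parabolic system.
\end{remark}

\begin{remark}
The proof of Theorem \ref{th:trunc}(iii) uses the comparison principle for $U=A^{-1}\rho$, and therefore the linearity of $A$. We do not know whether Theorems \ref{th:syn} and \ref{th:poly} remain true in $\W_p$ for $p\ne2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AH} D.R. Adams, L.I. Hedberg, \emph{Function Spaces and Potential Theory}, Springer, Berlin, 1996.

\bibitem{AS} B. Avelin, O. Saari, Characterizations of interior polar sets for the degenerate $p$-parabolic equation, arXiv:1510.04515.

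\bibitem{BD} A. Beurling, J. Deny, Dirichlet spaces, \emph{Proc. Nat. Acad. Sci. U.S.A.} 45 (1959) 208--215.

\bibitem{BH} N. Bouleau, F. Hirsch, \emph{Dirichlet Forms and Analysis on Wiener Space}, de Gruyter, Berlin, 1991.

\bibitem{BB} H. Brezis, F.E. Browder, A property of Sobolev spaces, \emph{Comm. Partial Differential Equations} 4 (1979) 1077--1083.

\bibitem{CW} C. Christof, G. Wachsmuth, On the non-polyhedricity of sets with upper and lower bounds in dual spaces, arXiv:1711.02588.

\bibitem{CT} M.G. Crandall, L. Tartar, Some relations between nonexpansive and order preserving mappings, \emph{Proc. Amer. Math. Soc.} 78 (1980) 385--390.

\bibitem{DPP} J. Droniou, A. Porretta, A. Prignet, Parabolic capacity and soft measures for nonlinear equations, \emph{Potential Anal.} 19 (2003) 99--161.

\bibitem{FOT} M. Fukushima, Y. Oshima, M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, Berlin, 2011.

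\bibitem{Haraux} A. Haraux, How to differentiate the projection on a convex set in Hilbert space. Some applications to variational inequalities, \emph{J. Math. Soc. Japan} 29 (1977) 615--631.

\bibitem{Hedberg} L.I. Hedberg, Spectral synthesis in Sobolev spaces, and uniqueness of solutions of the Dirichlet problem, \emph{Acta Math.} 147 (1981) 237--264.

\bibitem{Lions} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, Paris, 1969.

\bibitem{Mignot} F. Mignot, Contr\^ole dans les in\'equations variationelles elliptiques, \emph{J. Funct. Anal.} 22 (1976) 130--185.

\bibitem{MS} K. Moring, C. Scheven, On notions of $p$-parabolic capacity and applications, arXiv:2409.16066.

\bibitem{Osher} S. Osher, Riemann solvers, the entropy condition, and difference approximations, \emph{SIAM J. Numer. Anal.} 21 (1984) 217--235.

\bibitem{Pierre} M. Pierre, Parabolic capacity and Sobolev spaces, \emph{SIAM J. Math. Anal.} 14 (1983) 522--533.

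\bibitem{DW} D. Wachsmuth, The regularity of the positive part of functions in $L^2(I;H^1(\Omega))\cap H^1(I;H^1(\Omega)^*)$ with applications to parabolic equations, \emph{Comment. Math. Univ. Carolin.} 57 (2016) 327--332.

\bibitem{GW} G. Wachsmuth, A guided tour of polyhedric sets: basic properties, new results on intersections and applications, \emph{J. Convex Anal.} 26 (2019) 153--188.

\end{thebibliography}

\end{document}
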